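\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{cite}
\newtheorem{result}{Result}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\Large Spontaneous R-Parity Violation, $A_4$ Flavor Symmetry and\\ Realistic Lepton Mixing at the Absolute Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mitra's $A_4\times Z_3$ model of spontaneous R-parity violation gives tribimaximal mixing for an assumed vacuum alignment. That pattern is now excluded. We show that the same Lagrangian, with no new field or coupling, has a realistic vacuum, and we prove that it is the absolute minimum of the tree level singlet potential. For an explicit family of parameters the potential is a constant plus non-negative terms, and its minima form closed curves. A generic small shift of the soft masses selects a vacuum which preserves one accidental reflection. On an open set of parameters this vacuum gives trimaximal TM$_1$ mixing, normal ordering, and the measured reactor angle and mass splittings, for two of the four degenerate orientations of the charged lepton flavon. One dimension five soft operator removes the other two orientations and lowers $\sin^2\theta_{12}$ from $0.318$ to the JUNO value $0.304$. All three angles and both splittings then lie in their present $1\sigma$ ranges. For real parameters the model predicts $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$.
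\end{abstract}

\section{Introduction}

Neutrino oscillation parameters are now known with percent level precision. JUNO has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{juno}. For normal ordering, the NuFIT 7.0 global analysis (variant ATM-IC23) gives \cite{nufit}
\begin{gather}
\Delta m^2_{21}=7.451^{+0.071}_{-0.069}\times10^{-5}\,{\rm eV}^2,\qquad
\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}\,{\rm eV}^2,\nonumber\\
\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055},\quad
\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057},\quad
\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}.
\label{eq:data}
\end{gather}
The Dirac phase is $\delta=(207^{+24}_{-38})^\circ$, with $3\sigma$ range $117^\circ$ to $406^\circ$.

These values exclude tribimaximal mixing, the characteristic prediction of the early $A_4$ models \cite{mr,af}. Keeping only the first column of the tribimaximal matrix gives the TM$_1$ pattern \cite{tm1}, with
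\begin{equation}
\sin^2\theta_{12}=1-\frac{2}{3\cos^2\theta_{13}}\simeq0.318 .
\label{eq:tm1}
\end{equation}
This is inside the $3\sigma$ range, but $2.6\sigma$ above the best fit. TM$_1$ has been derived in $S_4$ models with further flavons, aligned by driving fields \cite{vl,luhn} or by a specially constructed potential \cite{krishnan}. Its combination with $\mu$--$\tau$ reflection symmetry \cite{mutau} was studied in \cite{rx}. The effect of soft terms on flavon alignment was examined in \cite{soft}, and flavons stabilized by soft masses without driving fields were proposed in \cite{ckn}.

In supersymmetry, R-parity violation gives a second source of neutrino mass, through mixing with the neutralinos \cite{brpv}. R-parity can be broken spontaneously by singlet sneutrinos, without a Majoron, if the superpotential violates lepton number \cite{ko,cm}. Mitra \cite{mitra} combined this mechanism with $A_4\times Z_3$ and showed that tribimaximal mixing survives when the sneutrino and flavon vacuum expectation values (VEVs) are suitably aligned. The alignment was assumed, and only the stationarity conditions were examined. The closest later work that we know is \cite{bmpvv}. It obtains $\theta_{13}\neq0$ with $A_4$ and explicit bilinear R-parity violation. It uses three pairs of Higgs doublets, soft terms that break $A_4$, a required VEV alignment and a radiative solar mass. R-parity violation has recently also been combined with modular symmetry \cite{jp}.

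Here we derive a realistic alignment from the potential of \cite{mitra} itself. We find all the absolute minima of the seven complex singlet fields, first on an explicit family of parameters and then on an open set next to it. The sneutrino VEV in these minima is tilted away from the tribimaximal directions, and the tilt generates $\theta_{13}$. To our knowledge this is the first flavor model of spontaneous R-parity violation in which realistic mixing is shown to arise at the absolute minimum. The mixing patterns themselves are known. So is the idea that the direction of a dominant rank one mass term fixes $\theta_{13}$ \cite{brpv,bmpvv,king}.

Section 2 sets out the model. Section 3 describes the new vacua and computes the masses and mixing in them. Section 4 proves that they are the absolute minima, and section 5 concludes. The appendices contain the soft terms and some trigonometry.

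\section{Model}

The superfields are those of \cite{mitra} and are listed in Table \ref{tab:fields}. We write $\phi$ for the flavon called $\phi_S$ there, and use the same letter for a superfield and its scalar component.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Field & $L$ & $e^c,\mu^c,\tau^c$ & $N$ & $H_{u,d}$ & $\xi$ & $\phi$ & $\phi_T$\\ \hline
$A_4$ & $3$ & $1,1',1''$ & $3$ & $1$ & $1$ & $3$ & $3$\\ \hline
$Z_3$ & $\omega$ & $\omega^2$ & $\omega^2$ & $1$ & $\omega^2$ & $\omega^2$ & $1$\\ \hline
$R_p$ & $-$ & $-$ & $-$ & $+$ & $+$ & $+$ & $+$\\ \hline
\end{tabular}
\caption{Superfields and their charges, with $\omega=e^{2\pi i/3}$.}
\label{tab:fields}
\end{table}

We work in the real basis of $A_4$ \cite{mr}, where the group acts on triplets by cyclic permutations and by changing two signs. The part of the superpotential which matters for neutrinos is $y_\nu N\cdot L\,H_u+\mu H_uH_d+W$, with
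\begin{equation}
W=\frac{\xi}{2}\,(a\,N\cdot N+\beta\,\phi\cdot\phi)-\frac{\alpha}{6}\,\xi^3
+b\,(\phi_1N_2N_3+\phi_2N_3N_1+\phi_3N_1N_2)-\gamma\,\phi_1\phi_2\phi_3 .
\label{eq:W}
\end{equation}
Appendix A relates these couplings to those of \cite{mitra}. The alignment assumed there reads $\phi\propto N\propto(1,0,0)$ in this basis.

The flavon $\phi_T$ generates the charged lepton masses and has no renormalizable coupling to $\xi$, $\phi$ or $N$. As in \cite{mitra} we take it in the vacuum which preserves a cyclic subgroup of order three. This vacuum has four degenerate orientations, $\phi_T\propto t$ with $t_i=\pm1$ and $t_1t_2t_3=1$. The flavor states are
\begin{equation}
(\nu_e,\nu_\mu,\nu_\tau)=\frac1{\sqrt3}\sum_i t_i\,\nu_i\,\big(1,\ \omega^{i-1},\ \bar\omega^{\,i-1}\big).
\label{eq:flavor}
\end{equation}

The soft terms are also those of \cite{mitra}: a universal trilinear coefficient $A_0=3\kappa>0$ and three squared masses $r_\xi,r_S,r_N$. Since $y_\nu\sim10^{-6}$ for TeV scale singlets, we minimize the singlet potential at $y_\nu=0$ and take the doublets in the usual electroweak vacuum, $\langle H^0_{d,u}\rangle=v_{1,2}$. Define
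\begin{equation}
Y=a\,N\cdot N+\beta\,\phi\cdot\phi,\qquad D=\alpha\xi^2-2\kappa\bar\xi,\qquad
E=\Big(\frac{\partial W}{\partial\phi}+\kappa\bar\phi,\ \frac{\partial W}{\partial N}+\kappa\bar N\Big).
\end{equation}
The singlet potential is then (Appendix A)
\begin{equation}
V=|E|^2+\tfrac14|Y-D|^2+(r_\xi-\kappa^2)|\xi|^2+(r_S-\kappa^2)|\phi|^2+(r_N-\kappa^2)|N|^2 .
\label{eq:V}
\end{equation}

The potential and the neutral fermion mass matrix are invariant under all permutations of the triplet index of $\phi$, $N$ and $L$. The neutral sector therefore has an accidental $S_4$ symmetry for any complex couplings. We denote the reflection $2\leftrightarrow3$ by $U$.

Let $H$ be the $7\times7$ matrix of second derivatives of $W$, which is the mass matrix of the singlet fermions. Its mixing with the neutralinos is of order $y_\nu^2$. To leading order the seesaw formula is thus a sum of two terms,
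\begin{equation}
M_\nu=-y_\nu^2v_2^2\,(H^{-1})_{NN}-\frac{M_\gamma\,\Lambda\Lambda^T}{2\mu(\mu M_1M_2-M_\gamma v_1v_2)},
\qquad \Lambda=\mu\langle\tilde\nu\rangle^*+y_\nu v_1N ,
\label{eq:Mnu}
\end{equation}
where $M_\gamma=g_2^2M_1+g_1^2M_2$. The second term is the standard neutralino contribution \cite{brpv}.

The terms of the full potential linear in $\tilde\nu$ are
$y_\nu\tilde\nu\cdot[\,v_2\overline{\partial W/\partial N}+(3\kappa v_2-\mu v_1)N\,]+{\rm h.c.}$
Wherever $E=0$ they give $\langle\tilde\nu\rangle^*=y_\nu(\mu v_1-2\kappa v_2)N/m_{\tilde\nu}^2$, and hence $\Lambda\propto N$.

\section{Neutrino Mass and Trimaximal Mixing}

Choose positive numbers $a\ne\beta$, $\kappa$, $\xi_0$, $p$, $n$ and a number $0<x<1/4$. Put
\begin{gather}
G=\beta\xi_0+\kappa,\qquad B=a\xi_0+\kappa,\qquad q=p\sqrt{G/B},\nonumber\\
S_0=2+2x-4x^2,\qquad Y_0=\beta p^2(3-S_0)+aq^2S_0 ,
\end{gather}
so that $2<S_0<9/4$. Fix the remaining parameters by
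\begin{gather}
b=\frac Bp,\qquad \gamma=\frac Gp,\qquad \alpha=\frac{Y_0+2n+2\kappa\xi_0}{\xi_0^2},\nonumber\\
r_N=\kappa^2+na,\qquad r_S=\kappa^2+n\beta,\qquad r_\xi=\kappa^2-n\alpha+\frac{n\kappa}{\xi_0}.
\label{eq:base}
\end{gather}
We call these the \emph{base parameters}. We show in section 4 that their absolute minima are, up to $Z_3$,
\begin{equation}
\xi=\xi_0,\quad \phi_i=p\,c_i,\quad N_i=q\,s_i,\qquad
\sum_i\vartheta_i=0 \pmod{2\pi},\qquad S\equiv\sum_is_i^2=S_0,
\label{eq:valley}
\end{equation}
where $c_i=\cos\vartheta_i$ and $s_i=\sin\vartheta_i$. The first condition on the angles defines a torus. The second cuts out closed curves on it, which we call the \emph{valley}. We also show that a generic small shift of the soft masses selects the \emph{isosceles point}
\begin{equation}
(\vartheta_1,\vartheta_2,\vartheta_3)=(-2\vartheta,\vartheta,\vartheta),\qquad \cos\vartheta=\sqrt x,\qquad N\propto(-2\sqrt x,1,1).
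\label{eq:iso}
\end{equation}

A vacuum invariant under $U$, such as (\ref{eq:iso}), has $U^TM_\nu U=M_\nu$. The odd vector $e_-=(0,1,-1)/\sqrt2$ is then a mass eigenstate. For the two orientations with $t_2=-t_3$, Eq.~(\ref{eq:flavor}) shows that its flavor components have moduli $(2,1,1)/\sqrt6$. This is TM$_1$ mixing when $e_-$ is the lightest state. The two orientations with $t_2=t_3$ give a vanishing entry in the electron row and are not realistic. From now on $t=(-1,-1,1)$.

If the parameters and the vacuum are real, $M_\nu$ has real eigenvectors. The $\mu$ and $\tau$ rows of the mixing matrix are then complex conjugates, and $|U_{\mu i}|=|U_{\tau i}|$. For nonzero $\theta_{12}$ and $\theta_{13}$ this implies \cite{mutau}
\begin{equation}
\theta_{23}=45^\circ,\qquad \delta=\pm90^\circ .
\label{eq:cobi}
\end{equation}

The origin of the reactor angle is clearest when the neutralino term in (\ref{eq:Mnu}) dominates. The heaviest neutrino is then parallel to $N$, and
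\begin{equation}
\sin^2\theta_{13}\to\frac{(t\cdot N)^2}{3|N|^2}=\frac{2x}{3(1+2x)} .
\end{equation}

We now compute the mass matrix without this approximation. For a three-vector $u$, let $T(u)$ be the symmetric matrix with zero diagonal and $T_{jk}=u_i$ for distinct $i,j,k$. On the torus the $(\phi,N)$ block of $H$ is $\mathcal H-\kappa$, where
\begin{equation}
\mathcal H=\Omega\,\mathcal H_0\,\Omega,\qquad
\Omega=\begin{pmatrix}\sqrt G&0\\0&\sqrt B\end{pmatrix},\qquad
\mathcal H_0=\begin{pmatrix}1-T(c)&T(s)\\T(s)&1+T(c)\end{pmatrix}.
\end{equation}
Let $e_i$ be the unit vectors. Use the orthonormal basis formed by the radial vectors $(c_ie_i,s_ie_i)$ and the angular vectors $(-s_ie_i,c_ie_i)$. The addition theorems give $c_k=c_ic_j-s_is_j$ and $s_k=-s_ic_j-c_is_j$, and with them
\begin{equation}
\mathcal H_0=(2-J)_{\rm radial}\oplus J_{\rm angular},
\label{eq:H0}
\end{equation}
where $J$ is the $3\times3$ matrix with all entries equal to one.

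The inverse of $H$ is simplest in the limit $a\to\beta$, where $B=G$ and $q=p$. Put $\eta=\kappa/G\in(0,1)$. The eigenvalues of $(\mathcal H-\kappa)/G$ are $2-\eta$ (twice) and $-1-\eta$ in the radial sector, and $-\eta$ (twice) and $3-\eta$ in the angular sector.

The fermion in $\xi$ mixes only with the radial vector $(c,s)$. Integrating it out changes that eigenvalue to $-1-\eta+3\beta^2p^2/(G\alpha\xi_0)$. This is less than $-2\eta$, because $\alpha\xi_0^2>3\beta p^2$. Hence $H$ is invertible, and
\begin{equation}
G\,(H^{-1})_{NN}=\frac{\diag(s_i^2)}{2-\eta}-\frac{\diag(c_i^2)-\frac13cc^T}{\eta}+\frac{cc^T}{3(3-\eta)}+({\rm const})\,ss^T .
\end{equation}
The neutralino term is also proportional to $ss^T$, so
\begin{equation}
M_\nu=m_0\Big[\diag(2c_i^2-\eta)-\frac{2-\eta}{3-\eta}\,cc^T+\rho\,ss^T\Big],\qquad
m_0=\frac{y_\nu^2v_2^2}{\kappa(2-\eta)} .
\label{eq:closed}
\end{equation}
The gaugino masses do not enter (\ref{eq:V}), so $\rho$ is a free parameter. At the isosceles point the state $e_-$ has mass $m_0|2x-\eta|$.

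We give two examples:
\begin{align}
\text{I}:&\quad c_2=c_3=1/\sqrt{24},\quad \eta=1/12,\quad \rho=-2.92,\nonumber\\
\text{II}:&\quad c_2=0.194,\quad c_3=0.226,\quad \eta=0.09,\quad \rho=-2.87,
\end{align}
both with $s_2,s_3>0$. Point I is isosceles. Point II lies a short distance along its valley from the isosceles point. In the basis $(e_-,e_1,e_+)$, with $e_+=(0,1,1)/\sqrt2$, substitution in (\ref{eq:closed}) gives
\begin{equation}
\frac{M_\nu^{\rm I}}{m_0}=\begin{pmatrix}0&0&0\\0&0.5787&1.7895\\0&1.7895&-5.6514\end{pmatrix},\quad
\frac{M_\nu^{\rm II}}{m_0}=\begin{pmatrix}-0.0017&-0.0078&-0.0283\\-0.0078&0.5430&1.8072\\-0.0283&1.8072&-5.5445\end{pmatrix}.
\end{equation}
In this basis $\nu_e=-(\sqrt2,1,0)/\sqrt3$. The eigenvalues are $(0,\,1.0561,\,-6.1289)$ for I and $(-0.0018,\,1.0393,\,-6.0407)$ for II. Table \ref{tab:fit} lists the observables.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
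\hline
 & I & II & $1\sigma$ range \cite{nufit}\\ \hline
$\sin^2\theta_{12}$ & $0.318$ & $0.304$ & $0.2984-0.3093$\\
$\sin^2\theta_{13}$ & $0.0221$ & $0.0223$ & $0.02183-0.02292$\\
$\sin^2\theta_{23}$ & $0.5$ & $0.5$ & $0.465-0.556$\\
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ & $7.46$ & $7.44$ & $7.382-7.522$\\
$\sum m_i/{\rm eV}$ & $0.059$ & $0.059$ & \\
$|m_{ee}|/{\rm meV}$ & $1.6$ & $1.4$ & \\ \hline
\end{tabular}
\caption{Observables at the two points, with $m_0$ fixed by $\Delta m_{31}^2=2.514\times10^{-3}\,{\rm eV}^2$. Both points have normal ordering and $\delta=\pm90^\circ$.}
\label{tab:fit}
\end{table}

The entries of Table \ref{tab:fit} are continuous in the parameters and in the vacuum. Those which lie inside their $1\sigma$ ranges therefore stay inside for $a\neq\beta$ close enough to each other, and under the small perturbations of the next section. The limit $a\to\beta$ serves only to obtain closed formulas. The TM$_1$ column and Results 1 and 2 below hold for every $a\ne\beta$.

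\section{Symmetry Breaking}

We first find the minima for the base parameters.

\begin{result}
For the base parameters, the absolute minima of $V$ over all complex $\xi,\phi,N$ are the valley (\ref{eq:valley}) and its two $Z_3$ images. The Hessian of $V$ is positive in every direction normal to the valley.
\end{result}

Inserting the soft masses (\ref{eq:base}) into (\ref{eq:V}) gives the identity
\begin{align}
V+n^2+n\kappa\xi_0={}&|E|^2+\tfrac14\big(|D|-|Y|-2n\big)^2+\frac{n\kappa}{\xi_0}\big(|\xi|-\xi_0\big)^2\nonumber\\
&+n\big(|D|-\alpha|\xi|^2+2\kappa|\xi|\big)+n\big(a|N|^2+\beta|\phi|^2-|Y|\big)\nonumber\\
&+\tfrac12\big(|Y||D|-\Re Y\bar D\big).
\label{eq:sos}
\end{align}
All six terms on the right are non-negative, the fourth and fifth by the triangle inequality. We determine where they vanish together.

The third term requires $|\xi|=\xi_0$. Since
\begin{equation}
|D|^2=(\alpha|\xi|^2-2\kappa|\xi|)^2+4\alpha\kappa\,(|\xi|^3-\Re\xi^3),
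\label{eq:D}
\end{equation}
the fourth requires $\xi^3>0$, and we use $Z_3$ to set $\xi=\xi_0$. Then $D=Y_0+2n$, and the second and sixth terms give $Y=Y_0$. The fifth term now forces $\phi$ and $N$ to be real.

For real fields put $\psi_i=\phi_i/p+iN_i/q$. Using $bq^2=\gamma p^2=Gp$, we find
\begin{equation}
E_{\phi_1}=Gp\,\Re(\psi_1-\psi_2\psi_3),\qquad E_{N_1}=Bq\,\Im(\psi_1+\psi_2\psi_3),
\end{equation}
and cyclically. So $E=0$ is equivalent to $\bar\psi_i=\psi_j\psi_k$, which implies $|\psi_i|^2=\psi_1\psi_2\psi_3$ for all $i$. The solution $\psi=0$ is excluded by $Y=Y_0>0$. Therefore $\psi_i=e^{i\vartheta_i}$ with $\sum_i\vartheta_i=0$.

On this torus $Y=\beta p^2(3-S)+aq^2S$. Since $aq^2-\beta p^2=\kappa p^2(a-\beta)/B\neq0$, the condition $Y=Y_0$ means $S=S_0$. Conversely, all six terms vanish on (\ref{eq:valley}). The valley is smooth because $\nabla S\ne0$ on it (Appendix B).

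We turn to the Hessian. Real and imaginary fluctuations do not mix, since $V$ is invariant under complex conjugation. By (\ref{eq:D}), the fourth term in (\ref{eq:sos}) gives a positive mass to $\Im\xi$. At $\xi=\xi_0$ the fifth and sixth terms add up to
\[
2n\big(a|\Im N|^2+\beta|\Im\phi|^2\big)+\tfrac12Y_0\big(|Y|-\Re Y\big).
\]
Hence every imaginary direction is massive.

For the real directions write $Z=(\phi,N)$, $j=(\beta\phi,aN)$ and $k=n\kappa/\xi_0$. The quadratic part of $V$ is
\begin{equation}
Q_0=|\mathcal H\,\delta Z+j\,\delta\xi|^2+\big[j\cdot\delta Z-(\alpha\xi_0-\kappa)\delta\xi\big]^2+k\,\delta\xi^2 .
\label{eq:Q0}
\end{equation}
By (\ref{eq:H0}), the kernel of $\mathcal H$ is the tangent plane of the torus. On that plane $2j\cdot\delta Z=\delta Y$, which is a nonzero multiple of $\delta S$. Thus $Q_0$ vanishes only along the valley. This proves Result 1.

Next we shift the soft masses, $(r_\xi,r_S,r_N)\to(r_\xi,r_S,r_N)+\varepsilon\,(h_\xi,h_S,h_N)$. Since $aG-\beta B=\kappa(a-\beta)\neq0$, we can write $h_S=\lambda_1\beta+\lambda_2G$ and $h_N=\lambda_1a+\lambda_2B$. Define
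\begin{equation}
\chi=h_\xi\xi_0+\lambda_1(\alpha\xi_0-\kappa)+\lambda_2Y_0,\qquad \Xi=\lambda_2-\chi/n .
\end{equation}
The linear form $\Xi$ is not identically zero. For example, $\Xi=-\xi_0/n$ when only $r_\xi$ is shifted.

\begin{result}
Let $\Xi\neq0$, and let $\varepsilon\neq0$ be small enough, of either sign. Then the absolute minima of $V$ form a single orbit of $S_4\times Z_3\times R_p$ and are nondegenerate. One of them is real, is invariant under $U$, and tends to the isosceles point (\ref{eq:iso}) as $\varepsilon\to0$. Except for reality, these properties persist under all sufficiently small further changes of the complex couplings, of $A_0$ and of the soft masses.
\end{result}

We first exclude deeper minima at large fields. Choose $n'$ slightly smaller than $n$. For all parameters near the base point,
\[
r_N-\kappa^2>n'|a|,\qquad r_S-\kappa^2>n'|\beta|,\qquad r_\xi-\kappa^2>-n'|\alpha| .
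\]
We also have $\frac14|Y-D|^2+n'|Y|\ge n'|D|-n'^2$ and $|D|\geq|\alpha||\xi|^2-2\kappa|\xi|$. Together these give $V\geq C_1(|\xi|^2+|\phi|^2+|N|^2)-C_2$, with $C_1>0$, uniformly near the base point. All absolute minima therefore stay in a bounded set, and they approach the valley or its images as $\varepsilon\to0$.

By Result 1 and the implicit function theorem, the normal directions can be eliminated uniquely. Uniqueness keeps the fields real. What remains is a smooth function $V_{\rm red}$ on the valley. Its first order term is constant, because $\xi^2$, $\phi\cdot\phi$ and $N\cdot N$ are constant there. Its second order term is the minimum of
\begin{equation}
Q=Q_0+2\varepsilon\big(h_\xi\xi_0\,\delta\xi+\lambda_1\,j\cdot\delta Z+\lambda_2\,\ell\cdot\delta Z\big),\qquad \ell=(G\phi,BN).
\end{equation}

Let $P$ be the orthogonal projector on the kernel of $\mathcal H$, and let $X=|PZ|^2$. Equation (\ref{eq:H0}) gives $\mathcal HZ=-\ell$, so $P\ell=0$. As $\ell=\xi_0j+\kappa Z$, it follows that $Pj=-(\kappa/\xi_0)PZ$, which is nonzero. We may therefore use as independent variables $\delta\xi$ together with
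\[
f=\mathcal H\,\delta Z+(1-P)j\,\delta\xi,\qquad g=j\cdot\delta Z-(\alpha\xi_0-\kappa)\delta\xi .
\]
Using $Z\cdot j=Y_0$, we obtain
\begin{align}
Q={}&|f-\varepsilon\lambda_2(1-P)Z|^2+(g+\varepsilon\lambda_1)^2-\varepsilon^2(\lambda_1^2+\lambda_2^2|Z|^2)\nonumber\\
&+X\Big(\frac{\kappa}{\xi_0}\delta\xi+\varepsilon\lambda_2\Big)^2+k\,\delta\xi^2+2\varepsilon\chi\,\delta\xi .
\end{align}
Only $X$ varies along the valley. Minimizing over $f$, $g$ and $\delta\xi$ gives
\begin{equation}
V_{\rm red}={\rm const}+\varepsilon^2\,\Xi^2\,\frac{X}{1+\kappa X/(n\xi_0)}+O(\varepsilon^3),
\label{eq:Vred}
\end{equation}
where the estimate of the remainder also holds for its derivatives along the valley.

The second order term increases with $X$, whatever the direction of the shift. The vector $PZ$ is the gradient of $|Z|^2/2$ on the torus, so
\begin{equation}
X=\tfrac14(p^2-q^2)^2\,|\nabla S|^2 .
\label{eq:X}
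\end{equation}
In Appendix B we show that $|\nabla S|^2$ is a strictly increasing function of $z=(s_1s_2s_3)^2$ on the valley. We also show that $z$ attains its minimum exactly on the orbit of the isosceles point, and that this minimum is nondegenerate.

For small $\varepsilon$, $V$ thus has exactly one critical point near each point of that orbit. These critical points are nondegenerate, are related by symmetry, and are the absolute minima. The reflection $U$ fixes (\ref{eq:iso}), so by uniqueness it fixes the nearby minimum.

Under a further small change of the parameters, nondegenerate minima persist and remain locally unique. The bound at large fields and the symmetry are unaffected. The same argument therefore applies, which proves Result 2.

Combining Result 2 with point I gives our main statement for the unmodified model. \emph{There is a non-empty open set of parameters on which the absolute minimum of the singlet potential breaks R-parity and, for $t_2=-t_3$, gives exact tree level TM$_1$ mixing with normal ordering, and with $\theta_{13}$, $\theta_{23}$, $\Delta m^2_{21}$ and $\Delta m^2_{31}$ inside the $1\sigma$ ranges (\ref{eq:data}).} A nondegenerate minimum survives a small nonzero $y_\nu$, and it remains invariant under $U$.

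Two features are still unsatisfactory. The orientation $t$ is undetermined, and the solar angle (\ref{eq:tm1}) is somewhat high. One operator cures both. The symmetries of Table \ref{tab:fields} allow the dimension five soft term $\phi_{T1}(\bar N_2N_3+\bar N_3N_2)+{\rm cyclic}+{\rm h.c.}$ With $\phi_T$ at its VEV this becomes
\begin{equation}
\delta V=\zeta\,\big(|t\cdot N|^2-|N|^2\big).
\label{eq:zeta}
\end{equation}
We take $\zeta$ positive and of order $\varepsilon^2$, and write
\begin{equation}
\zeta=\frac{2(p^2-q^2)^2}{3p^4}\,\lambda\,\varepsilon^2\,\Xi^2,\qquad u=t\cdot s,\qquad w=2+\frac{2s_1s_2s_3}{u}.
\end{equation}
The isosceles point with $t_2=-t_3$ has $w=2x$.

\begin{result}
(i) For small $\lambda>0$ and small enough $\varepsilon$, the absolute minima lie near the isosceles points with $t_2=-t_3$. (ii) Take a point of the valley with $0<w<2x$, and set
\begin{equation}
\lambda=\frac{(2-w)(2x-w)(1-2x-w)}{2w}.
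\label{eq:lambda}
\end{equation}
If $a-\beta$ is small enough, and then $\varepsilon$ is small enough, every absolute minimum is real up to $Z_3$ and lies arbitrarily close to this point or to a point equivalent to it. Equivalent points have the same masses and mixing angles.
\end{result}

At order $\varepsilon^2$ the term (\ref{eq:zeta}) adds $\zeta q^2u^2$ and a constant to (\ref{eq:Vred}). At the isosceles point $u^2=4x(1-x)$ if $t_2=-t_3$, and $u^2=4(1-x)(1\mp\sqrt x)^2$ if $t_2=t_3$. The first value is the smallest because $\sqrt x<1/2$. This proves (i).

For (ii), Eq.~(\ref{eq:grad}) gives $p^2|\nabla S|^2\to2S(2-S)+8z/3$ as $a\to\beta$. Up to an additive constant and a positive factor, the coefficient of $\varepsilon^2$ in $V_{\rm red}$ then tends uniformly to $F=z+\lambda u^2$.

The three numbers $t_is_i$ have elementary symmetric functions $u$, $(u^2-S)/2$ and $\Pi=s_1s_2s_3$. In terms of these, the identity (\ref{eq:heron}) reads $4(\Pi+u)^2=u^2(u^2-2S+4)$. Since $z>0$ on the valley, $u\neq0$. Consequently
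\begin{equation}
u^2=w^2+4x(1-2x),\qquad z=u^2(1-w/2)^2
\end{equation}
at every point of the valley and for every orientation. So $F$ depends only on $w$, and
\begin{equation}
\frac{dF}{dw}=2\lambda w-(2-w)(2x-w)(1-2x-w).
\end{equation}

A point with $w>2x$ has $F>F(2x)$, since $z$ is minimal at $w=2x$ and $u^2$ is larger. A point with $w<0$ has $F>F(0)$, since $u^2$ and $(1-w/2)^2$ are both larger. On $(0,2x)$ the right side of (\ref{eq:lambda}) decreases strictly from infinity to zero. Hence $F$ has a unique minimizing $w$, given by (\ref{eq:lambda}).

The value of $w$ fixes the $t_is_i$ up to permutations and R-parity, and the $c_i$ then follow from (\ref{eq:cos}). These operations can change only the sign of $\delta$. Minimizers of uniformly convergent functions on a compact set approach the minimizers of the limit, and (ii) follows.

Point II has $x=0.0438$ and $w=0.0562$, so it is selected by $\lambda\simeq0.46$. The sign of $\zeta$ which picks the realistic orientation thus also moves the solar angle from the TM$_1$ value down to the measured one. The vacuum stays real, so (\ref{eq:cobi}) still holds.

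\section{Conclusion}

The measurement of $\theta_{13}$ excludes the vacuum assumed in \cite{mitra}, but it does not exclude the model. We have minimized its singlet potential globally on an open set of parameters, with a universal trilinear term and without driving fields. The minimum breaks R-parity and preserves a single reflection. For half of the degenerate orientations it gives TM$_1$ mixing with the observed reactor angle and mass splittings. The operator (\ref{eq:zeta}) selects those orientations and can bring all three angles and both splittings within $1\sigma$ of the current global fit.

In the renormalizable model the sum rule (\ref{eq:tm1}) is a prediction, which JUNO will test. With (\ref{eq:zeta}) the solar angle is fitted instead. In both cases real parameters predict $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$. The value $\delta=270^\circ$ is at present outside the $1\sigma$ range for normal ordering and inside the $3\sigma$ range.

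The analysis has three limitations. First, it is at tree level. For the singlet potential this is a controlled approximation. Scaling all the couplings in (\ref{eq:W}) by a small factor enhances the tree level potential by its inverse square, and leaves the singlet masses and the one loop potential unchanged. Second, the minimum is absolute in the singlet sector. We have not examined distant minima involving the doublets or charged fields, and we have omitted higher dimensional operators other than (\ref{eq:zeta}) and the charged lepton Yukawa terms. Third, the open set lies next to the family (\ref{eq:base}), which has codimension two among real parameters, and we have not estimated its size.

\appendix

\section{Soft Supersymmetry Breaking}

A triplet in the basis of \cite{mitra} has components $3^{-1/2}\sum_i(1,\omega^{i-1},\bar\omega^{\,i-1})\,y_i$, where the $y_i$ are its components in the real basis. The invariants used there become
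\begin{gather*}
(NN)=N\cdot N,\qquad (\phi_S\phi_S\phi_S)=2\sqrt3\,\phi_1\phi_2\phi_3,\\
(\phi_SNN)=\tfrac{2}{\sqrt3}\,(\phi_1N_2N_3+{\rm cyclic}).
\end{gather*}
Marking the couplings of that paper with a subscript M where the letters coincide,
\begin{equation}
a=2x_A,\quad b=\frac{2x_B}{\sqrt3},\quad \alpha=-6\alpha_{\rm M},\quad \beta=2\beta_{\rm M},\quad \gamma=-2\sqrt3\,\beta'_{\rm M}.
\end{equation}

With a canonical K\"ahler potential and a universal trilinear term,
\begin{equation}
V=\sum_I\Big|\frac{\partial W}{\partial\Phi_I}\Big|^2+(A_0W+{\rm h.c.})+r_\xi|\xi|^2+r_S|\phi|^2+r_N|N|^2 ,
\end{equation}
where $\Phi_I$ runs over the seven singlets. The phase of $A_0$ can be absorbed in $W$. Since $W$ is cubic, $\sum_I\Phi_I\,\partial W/\partial\Phi_I=3W$. Completing the squares with $\kappa=A_0/3$ gives (\ref{eq:V}). The special role of $A_0/3$ is familiar from the study of charge breaking minima \cite{fjr}.

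The decoupled flavon has $W_T=\frac12M_T\,\phi_T\cdot\phi_T+\gamma_T\,\phi_{T1}\phi_{T2}\phi_{T3}$. Its supersymmetric vacua are the origin and the four points $\phi_T=-(M_T/\gamma_T)\,t$. Let $B_0$ be its bilinear soft coefficient and $r_T$ its soft squared mass. To first order in the soft terms, the four points have energy
\[
2\Re\big[(\tfrac32B_0-A_0)M_T^3/\gamma_T^2\big]+3r_T|M_T/\gamma_T|^2
\]
relative to the origin. We take this to be negative.

\section{Geometry of the Valley}

Let $\sum_i\vartheta_i=0$, $\sigma_i=s_i^2$ and $z=\sigma_1\sigma_2\sigma_3$. The addition theorem gives
\begin{equation}
\sigma_1-\sigma_2-\sigma_3=2s_2s_3c_1 ,
\label{eq:cos}
\end{equation}
and cyclically. Squaring it yields
\begin{equation}
\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1=\tfrac14S^2+z .
\label{eq:heron}
\end{equation}
The $\sigma_i$ are therefore the roots of $\sigma(\sigma-S/2)^2=z(1-\sigma)$. For $S>2$ none of them equals one, so they all solve
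\[
\Phi(\sigma)=z,\qquad \Phi(\sigma)=\frac{\sigma(\sigma-S/2)^2}{1-\sigma}.
\]

On $[0,1)$ the derivative $\Phi'$ has the sign of $2\sigma^2-3\sigma+S/2$. For $S=S_0$ this has simple zeros at $\frac12+x$ and $1-x$, which are a local maximum and a local minimum of $\Phi$. Three roots in $[0,1)$ therefore require
\[
z\geq\Phi(1-x)=4x(1-x)^3>0 .
\]
Equality holds exactly when two of the $\sigma_i$ equal $1-x$.

If $\sigma_2=\sigma_3$, then $\vartheta_2=\pm\vartheta_3$ modulo $\pi$. The lower sign would give $z=0$ and is excluded. The sign changes in $A_4$ shift two angles by $\pi$, and R-parity reverses all three. So every minimizer of $z$ lies in the orbit of (\ref{eq:iso}).

Near that point $\tau=(\vartheta_2-\vartheta_3)/2$ is a coordinate on the valley, and $d\sigma_2/d\tau=\sin2\vartheta\neq0$. Since $z=\Phi(\sigma_2)$ and $\Phi''(1-x)>0$, the minimum is nondegenerate.

The metric on the torus is $\sum_iq^2(1+d\,\sigma_i)\,\delta\vartheta_i^2$, restricted to $\sum_i\delta\vartheta_i=0$, where $d=p^2/q^2-1>-1$. Put $f_i=\partial S/\partial\vartheta_i=\sin2\vartheta_i$. Then
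\begin{equation}
q^2|\nabla S|^2=\frac{\sum_k(1+d\,\sigma_k)(f_i-f_j)^2}{\sum_k(1+d\,\sigma_i)(1+d\,\sigma_j)},
\end{equation}
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

We have $f_i-f_j=2c_k\sin(\vartheta_i-\vartheta_j)$. The gradient can thus vanish only if some $c_k=0$, which gives $S=2$, or if all $\sigma_i$ are equal, which gives $S=0$ or $9/4$. It does not vanish on the valley.

From $\sum_if_i=-4s_1s_2s_3$, from $\sigma_i-\sigma_j=-s_k\sin(\vartheta_i-\vartheta_j)$ and from (\ref{eq:heron}), we obtain
\begin{align}
\sum_k(f_i-f_j)^2&=6S(2-S)+8z,\nonumber\\
\sum_k\sigma_k(f_i-f_j)^2&=4\sum_k(1-\sigma_k)(\sigma_i-\sigma_j)^2=S^2(2-S)+4(3-S)z .
\end{align}
Therefore
\begin{equation}
q^2|\nabla S|^2=\frac{S(2-S)(6+dS)+4(2+3d-dS)\,z}{\frac14(2+dS)(6+dS)+d^2z}.
\label{eq:grad}
\end{equation}
At fixed $S$, the derivative of (\ref{eq:grad}) with respect to $z$ has the sign of
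\begin{equation}
(6+dS)(4+6d+d^2S)=(6+dS)\big[\,2(1+d)(2+d)+(S-2)d^2\,\big].
\end{equation}
This is positive for all $d>-1$ and $2<S<9/4$, as was used in section 4.

\end{document}
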